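# The minimum-cut cactus from Kruskal's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Huang and Saranurak proved that the cactus of all minimum cuts of a weighted graph can be built deterministically in $m^{1+o(1)}$ time, and by a Monte Carlo algorithm in $O(m\log^3 n)$ time. We give a short proof, which also improves the second bound to $O(m\log^2 n)$. Label each edge by the number of vertices in the largest minimum cut that contains it, counted on the side away from a fixed root. We show that the cactus can be read off the merge tree of Kruskal's algorithm on these labels. The labels are computed from a tree packing by a single recursion, with no dynamic trees and no case analysis of cut types.

## 1. Introduction

Let $G=(V,E,w)$ be a connected undirected graph with $n\ge2$ vertices, $m$ edges and positive weights. We merge parallel edges and delete loops, so $\log m=O(\log n)$.

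A *cactus* is a connected graph in which every edge lies on at most one cycle. Deleting a bridge, or two edges of one cycle, splits its nodes into two parts. A *cactus representation* of $G$ is a cactus with $O(n)$ edges and a map from $V$ to its nodes, such that the bipartitions of $V$ induced by these splits are exactly the minimum cuts of $G$.

### Previous results

Dinits, Karzanov and Lomonosov [DKL76] proved that a cactus representation exists. Deterministic $\tilde O(mn)$-time constructions appear in [Fle99, NNI00]. Karger and Panigrahi [KP09] gave the first near-linear Monte Carlo algorithm.

He, Huang and Saranurak [HHS24a, Theorem 1.1] obtained deterministic time $m^{1+o(1)}$ and Monte Carlo time $O(m\log^3 n)$. They note that the later tree packing of Henzinger, Li, Rao and Wang [HLRW24] improves the first bound to $\tilde O(m)$. They leave open the logarithmic gap to the $O(m\log^2 n)$ bound of Gawrychowski, Mozes and Weimann [GMW20] for finding one minimum cut. (A recent preprint [GH26] reports still faster algorithms for one cut.) I know of no simpler proof of their theorem and no faster cactus algorithm for general weighted graphs.

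### What is new

We give a new proof of their theorem, with a stronger randomized bound.

**Theorem 1.** *A cactus representation of $G$ can be computed*

- *deterministically in $m^{1+o(1)}$ time, and*
- *by a Monte Carlo algorithm in $O(m\log^2 n)$ time, correctly with high probability.*

A cut *2-respects* a tree on the vertex set $V$ if at most two tree edges cross it. A family of trees *covers* $G$ if every minimum cut 2-respects one of them. The trees need not be subgraphs of $G$. Our contribution is the following reduction.

**Theorem 2.** *Given $k$ trees that cover $G$, a cactus representation can be computed deterministically in $O(km\log n)$ time. Weights are only added, subtracted and compared.*

The reduction in [HHS24a] takes $O(km\log^2 n)$ time. It finds the *smallest* minimum cut *enclosing* each vertex and each edge. This requires separate algorithms for three types of cuts, using path decompositions, link-cut trees and top trees. The cactus is then assembled through a theory of vertex, edge and chain certificates.

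We instead use the *largest* minimum cut *separating* the endpoints of each edge, and we keep only its size. The proof then has two independent halves.

- Section 3 builds the cactus from these sizes with Kruskal's algorithm. It does not involve the given trees, and it reproves the existence of the cactus.
- Section 4 finds, for every edge, the lightest 2-respecting cut containing it. It uses no property of minimum cuts.

### Results used without proof

We use Kruskal's algorithm, and constant-time lowest common ancestor (LCA) queries in a static tree after linear preprocessing [HT84]. The only other ingredient is tree packing, which is also the starting point of [HHS24a].

**Tree packing theorem.** *A family of trees that covers $G$ can be computed*

- *deterministically in $m^{1+o(1)}$ time, with $n^{o(1)}$ trees* [Li21, Kar00];
- *with high probability in $O(m\log^2 n)$ time, with $O(\log n)$ trees* [GMW20, Theorem 3].

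These results are often phrased for a single minimum cut, but they hold for all at once. In Li's skeleton graph, every minimum cut of $G$ is a $7/6$-approximate minimum cut, and Karger's packing of the skeleton contains a suitable tree for each such cut. The randomized guarantee holds for each fixed minimum cut. A constant number of repetitions and a union bound extend it to all $O(n^2)$ of them.

As in [HHS24a], Theorem 1 inherits the packing algorithms' conventions on weights: polynomially bounded in [Li21], word-sized integers in [GMW20]. The randomized packing used in [HHS24a] is Karger's, which gives $O(\log n)$ trees in $O(m+n\log^3 n)$ time [Kar00, Theorem 4.1]. With it, Theorem 2 gives $O(m\log^2 n+n\log^3 n)$, which is $O(m\log^3 n)$. So we also recover their theorem from exactly the packing results they use.

### Sources of ideas

Chains of minimum cuts are classical; see [DKL76, Gab16]. Maximal minimum cuts appear in the flow-based cactus algorithm of [HHS24b]. Our merge tree is akin to the ancestor tree of Cheng and Hu [CH91]. Lexicographic tie-breaking by size is used in [KM26].

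In Section 4, the description of 2-respecting cuts by tree paths follows [BLS20]. The compression step is the "topologically induced tree" of [GMW20]. Simplifying a subproblem before dividing it follows the pattern of Chan's algorithm for Klee's measure problem [Cha13].

## 2. Tight sets

A vertex set *cuts* an edge if it contains exactly one endpoint. Let $c(X)$ be the total weight of the edges cut by $X$. For disjoint $X,Y$, let $w(X,Y)$ be the total weight of the edges between them. Let $\lambda>0$ be the minimum cut value.

Fix a root $r\in V$. A nonempty set $X\subseteq V\setminus\{r\}$ is *tight* if $c(X)=\lambda$. Tight sets correspond one-to-one to minimum cuts. Two sets *overlap* if they intersect and neither contains the other. The following facts are standard.

**Lemma 3.**

(a) *Every tight set induces a connected subgraph.*

(b) *If $X$ and $Y$ are disjoint and $X$, $Y$, $X\cup Y$ are tight, then $w(X,Y)=\lambda/2$.*

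(c) *If tight sets $X,Y$ overlap, then $X\cap Y$, $X\cup Y$, $X\setminus Y$ and $Y\setminus X$ are tight, and no edge joins $X\setminus Y$ to $Y\setminus X$.*

*Proof.* For disjoint sets, $c(X\cup Y)=c(X)+c(Y)-2w(X,Y)$. This gives (b). It also gives (a), since a disconnected set avoiding $r$ has value at least $2\lambda$. For (c), counting edges gives

$$
\begin{aligned}
2\lambda=c(X)+c(Y)&=c(X\cap Y)+c(X\cup Y)+2w(X\setminus Y,Y\setminus X),\\
2\lambda=c(X)+c(Y)&\ge c(X\setminus Y)+c(Y\setminus X).
\end{aligned}
$$

All four sets are nonempty and avoid $r$, so each has value at least $\lambda$. Hence each has value exactly $\lambda$, and $w(X\setminus Y,Y\setminus X)=0$. ∎

In particular, the union and the intersection of two intersecting tight sets are tight.

## 3. From labels to the cactus

Define the *label* of an edge $g\in E$ by

$$d(g)=\max\{\,|X| : X\text{ is tight and cuts }g\,\},$$

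with $d(g)=0$ if no tight set cuts $g$.

**Proposition 4.** *Given $\lambda$ and the labels, a cactus representation can be computed in $O(m\log n)$ time.*

Run Kruskal's algorithm: start from singletons, scan the edges in nondecreasing order of label, and merge the components of the two endpoints whenever they differ. Ties are broken arbitrarily. A *cluster* is a set that is a component at some time. The clusters form a binary *merge tree*, with root $V$ and the singletons as leaves.

To see why this helps, suppose that a tight set $X$ overlaps no tight set. Edges inside $X$ then have labels below $|X|$, while edges leaving $X$ have labels at least $|X|$. So $X$ is a cluster. The next lemma handles the remaining tight sets.

### 3.1 The key lemma

**Lemma 5.** *A cluster that overlaps a tight set is itself tight.*

*Proof.* Let $K$ be such a cluster. It is not a singleton, so it was created by an edge, of label $t$ say. Then $K$ is connected by edges of label at most $t$, and every edge leaving $K$ has label at least $t$. The first fact implies:

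$(*)$ A tight set that meets $K$ without containing it has size at most $t$.

**Claim.** *If a tight set $X$ overlaps $K$, then some tight set contains $K$ but does not contain $X$.*

It suffices to prove this when $X$ is inclusion-minimal among the tight sets overlapping $K$. Since $X$ is connected, some edge inside $X$ leaves $K$. Its label is at least $t$, and $t\ge|X|$ by $(*)$. So this edge is cut by a tight set $Y$ with $|Y|\ge t\ge|X|$. It follows that $Y$ overlaps $X$. The tight set $X\cup Y$ has size greater than $t$, so $K\subseteq X\cup Y$ by $(*)$.

The tight sets $X\cap Y$ and $X\setminus Y$ partition $X$. Neither contains $K$, and by minimality neither overlaps $K$. So each lies inside $K$ or is disjoint from $K$, and therefore one of them equals $X\cap K$. Since $K$ is connected, an edge joins $X\cap K$ to $K\setminus X\subseteq Y\setminus X$. By Lemma 3(c), $X\cap K$ cannot be $X\setminus Y$. Hence $X\cap K=X\cap Y$, and so $K\subseteq Y$. This proves the claim.

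By the claim, some tight set contains $K$. Let $Z$ be the intersection of all such sets. Then $Z$ is tight, and by the claim no tight subset of $Z$ overlaps $K$.

Take a tight set $X$ overlapping $K$. It is not contained in $Z$, so it overlaps $Z$. Thus $Z\cap X$ and $Z\setminus X$ are tight subsets of $Z$. Each meets $K$ without containing it, and neither overlaps $K$. So both lie inside $K$, and $K=Z$. ∎

Call a non-singleton cluster *triangular* if it and both of its children are tight.

**Corollary 6.** *If a tight set $X$ is not a cluster, then the smallest cluster $K$ containing $X$ is triangular.*

*Proof.* The set $X$ meets both children $A,B$ of $K$ and fails to contain one of them, say $A$. Then $X$ overlaps $A$, so $A$ is tight by Lemma 5. Either $B$ also overlaps $X$, or $B=X\setminus A$. In both cases $B$ is tight. Finally, $K=(A\cup X)\cup B$ is tight. ∎

### 3.2 Chains

A *chain* is a sequence $(C_1,\dots,C_\ell)$ of disjoint tight sets with $w(C_i,C_{i+1})=\lambda/2$ for all $i<\ell$. Its *ends* are $C_1$ and $C_\ell$. A *run* is a union of one or more consecutive members. Chains have three properties.

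- **(C1)** Every run is tight.
- **(C2)** No edge joins two nonconsecutive members.
- **(C3)** An edge leaving $C_1\cup\dots\cup C_\ell$ leaves from an end.

Indeed, a run $X$ of $j$ members has $\lambda\le c(X)\le j\lambda-(j-1)\lambda=\lambda$. An edge between nonconsecutive members of $X$ would make the second inequality strict. This proves (C1) and (C2). For (C3), a member that is not an end already sends its whole cut weight $\lambda$ to its two neighbors.

Working bottom-up, we give each triangular cluster $K$ a chain $L(K)$ of smaller clusters that partition $K$. Let $A,B$ be the children of $K$.

- Say that $A$ is *opened* if $A$ is triangular and all $A$–$B$ edges leave from the same end of $L(A)$. In that case let $L_A$ be $L(A)$, oriented so that this end comes last. Otherwise let $L_A=(A)$.
- Define $L_B$ in the same way, but with the relevant end first.
- Let $L(K)$ be $L_A$ followed by $L_B$.

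All $A$–$B$ edges join the last member of $L_A$ to the first member of $L_B$. Their total weight is $\lambda/2$ by Lemma 3(b). So $L(K)$ is a chain.

**Lemma 7.** *If a tight set $X$ is not a cluster, and $K$ is the smallest cluster containing it, then $X$ is a run of $L(K)$.*

*Proof.* We use induction on $|K|$. By Corollary 6, $K$ is triangular; let $A,B$ be its children. By symmetry it suffices to show that $X\cap A$ is the union of a final segment of $L_A$. This is clear if $A\subseteq X$.

Otherwise $X$ overlaps $A$. Then $Y=X\cap A$, $Z=A\setminus X$ and $X\cap B=X\setminus A$ are tight. Lemma 3(b) gives $w(Y,X\cap B)=\lambda/2=w(A,B)$. So all $A$–$B$ edges leave from $Y$.

We claim that $A$ is triangular and that $L(A)$ splits into two segments with unions $Y$ and $Z$. If $Y$ and $Z$ are the children of $A$, this holds by construction. Otherwise one of $Y,Z$ meets both children of $A$. It is a proper subset of $A$, so it is not a cluster. By Corollary 6 and induction, $A$ is triangular and this set is a run of $L(A)$. The other set is connected, so by (C2) it cannot have members on both sides of that run. This proves the claim.

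So one end of $L(A)$ lies in $Y$ and the other in $Z$. By (C3), all $A$–$B$ edges leave from the end in $Y$. Hence $A$ is opened, and $Y$ is the union of a final segment of $L_A$. ∎

### 3.3 Proof of Proposition 4

**Construction.** Start with the merge tree, and map each vertex $v$ to the leaf $\{v\}$.

1. For each triangular cluster $K$ that is not opened, let $L(K)=(C_1,\dots,C_\ell)$. The paths from $K$ down to $C_1,\dots,C_\ell$ form a subtree whose other nodes are opened clusters. Replace this subtree by the cycle $K,C_1,\dots,C_\ell,K$.
2. Contract each remaining tree edge whose lower cluster is not tight.

The subtrees in step 1 are edge-disjoint. An opened cluster is not a leaf, and all three of its tree edges lie in one of these subtrees. So the result is a cactus with $O(n)$ edges.

**Correctness.** A remaining bridge separates a tight cluster from the rest of $V$. The pairs of edges on the cycle of $K$ separate exactly the runs of $L(K)$, which are tight by (C1). So every represented cut is minimum.

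Conversely, a tight cluster whose parent is not triangular is represented by the bridge to its parent. Every other tight set is a run of some $L(K)$. For a child of a triangular cluster this holds by construction, and for a non-cluster it is Lemma 7. If $K$ is opened, every run of $L(K)$ is also a run of its parent's chain. Moving upward, we may therefore assume that $K$ is not opened. The set is then represented on the cycle of $K$.

**Time.** Kruskal's algorithm takes $O(m\log n)$ time, and the rest takes $O(m)$ time as follows. Assign each edge of $G$ to the LCA of its endpoints in the merge tree. The edges assigned to a cluster with children $A,B$ are exactly the $A$–$B$ edges. The formula $c(A\cup B)=c(A)+c(B)-2w(A,B)$ then identifies the tight clusters.

Membership of a vertex in a cluster is an ancestor test. So one scan of the $A$–$B$ edges decides whether $A$ and $B$ are opened. Store each chain as an undirected path with pointers to its two ends, so that reversal and concatenation take constant time. ∎

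## 4. The lightest 2-respecting cut through every edge

**Proposition 8.** *Let $H$ be a connected multigraph on $V$ with $h$ edges, whose weights $w$ may be negative. Let $T$ be any tree on $V$. In $O(h\log (2h))$ time one can compute, for every edge $g$ of $H$, the minimum weight of a cut that contains $g$ and 2-respects $T$.*

### 4.1 A matrix problem

Let $P_g$ be the set of edges on the path in $T$ between the endpoints of $g$. Every nonempty set of tree edges is the set of crossing tree edges of exactly one cut. That cut contains $g$ if and only if an odd number of these edges lie in $P_g$.

We solve a slightly more general problem, suited to recursion. An *instance* $(R,F,S,b)$ consists of:

- a nonempty set $R$ of edges of $T$, called *rows*;
- a set $F$ of edges of $H$;
- a tree $S$ whose vertices include the endpoints of $F$, and whose edges are called *columns*;
- an *offset* $b(f)$ for each column $f$.

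Let $Q_g$ be the path in $S$ between the endpoints of $g\in F$. With $[\cdot]$ denoting an indicator, the instance defines the matrix

$$M(e,f)=b(f)+\sum_{g\in F}w(g)\,\bigl|\,[e\in P_g]-[f\in Q_g]\,\bigr|. \tag{1}$$

The task is to compute, for all columns $f$ and all $g\in F$,

$$\gamma(f)=\min_{e\in R}M(e,f),\qquad \mu(g)=\min\{M(e,f): e\in R\cap P_g,\ f\notin Q_g\},$$

where $\min\emptyset=\infty$.

In the initial instance, $R=E(T)$, $F=E(H)$ and $b=0$. The tree $S$ is $T$ with one dummy edge leading to a new leaf, so $Q_g=P_g$. For $e\ne f$, the entry $M(e,f)$ is the weight of the cut that crosses $T$ exactly in $e$ and $f$, or only in $e$ if $f$ is the dummy. Hence the values $\mu(g)$ are those required by Proposition 8.

### 4.2 Dividing the rows

Root $T$. Each edge of $H$ has two *tips*, one at each endpoint. Number the tips $0,\dots,2h-1$, following the preorder of their vertices in $T$. The tips below a tree edge $e$ form a nonempty interval $[x_e,y_e]$, and no two of these intervals overlap. We have $e\in P_g$ if and only if exactly one tip of $g$ lies in $[x_e,y_e]$.

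Let $N$ be the least power of two with $N\ge2h$. Place row $e$ at the point $(x_e,y_e)$ of the square $[0,N)^2$, and divide the square recursively into quarters. A *cell of side $s$*, for $s=N,N/2,\dots,1$, is thus a square $I\times J$ with $I=[is,(i+1)s)$ and $J=[js,(j+1)s)$. An edge of $H$ is *live* in this cell if $s>1$ and the edge has a tip in $I\cup J$. At most $2s$ edges are live in the cell.

**Lemma 9.**

(a) *If $g$ is not live in a cell, then $P_g$ contains all rows of the cell or none.*

(b) *At most $3N/s$ cells of side $s$ contain a row.*

*Proof.* (a) If $s=1$, all rows of the cell have the same interval. Otherwise each tip $p$ of $g$ lies outside $I\cup J$. So the condition $x_e\le p\le y_e$ has the same truth value for all rows $e$ of the cell.

(b) Let $q=N/s$. A nonempty cell has indices $i\le j$, and at most $q$ cells have $i=j$. Two nonempty cells $(i,j)$ and $(i',j')$ cannot satisfy $i<i'<j<j'$, since their rows would have overlapping intervals. So the nonempty cells with $i<j$ are noncrossing chords on $q$ points of a circle. They form a simple outerplanar graph, which has at most $2q$ edges. ∎

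### 4.3 The recursion

Each call receives a cell and an instance $(R,F,S,b)$, where $R$ is the set of rows in the cell. Let $F'$ be the set of edges of $F$ that are live in the cell.

**Step 1: fold.** For $g\in F\setminus F'$, the term of $g$ in (1) does not depend on $e$, by Lemma 9(a). Add all these terms to the offsets $b(f)$. The matrix is unchanged, and the sum in (1) now runs over $F'$ only. If $F'=\emptyset$, set $\gamma=b$ and go to Step 4.

**Step 2: compress.** Consider the subtree of $S$ spanned by the endpoints of $F'$. Break it into paths at these endpoints and at its vertices of degree at least three. Replace each path by a single edge. Replace all edges outside the subtree, if there are any, by a single edge leading to a new leaf. The resulting tree $S'$ has $O(|F'|)$ edges.

Write $\bar f$ for the edge that replaces $f$. For every $g\in F'$, the edge $f$ lies on the path of $g$ in $S$ if and only if $\bar f$ lies on the path of $g$ in $S'$. Let $b'(\bar f)$ be the least offset among the edges that $\bar f$ replaces. The matrix $M'$ of the instance $(R,F',S',b')$ then satisfies

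$$M(e,f)=M'(e,\bar f)+b(f)-b'(\bar f). \tag{2}$$

The difference $b(f)-b'(\bar f)$ is nonnegative. Each edge of $S'$ replaces some $f$ for which it is zero.

**Step 3: recurse.** For each quarter of the cell whose row set $R_i$ is nonempty, solve $(R_i,F',S',b')$. Let $\gamma'$ and $\mu'$ be the pointwise minima of the answers. They solve $(R,F',S',b')$, so (2) gives

$$\gamma(f)=\gamma'(\bar f)+b(f)-b'(\bar f),\qquad \mu(g)=\mu'(g)\quad\text{for }g\in F'.$$

**Step 4: answer the folded edges.** Let $g\in F\setminus F'$. If $R\cap P_g=\emptyset$, then $\mu(g)=\infty$. Otherwise $R\subseteq P_g$, and so

$$\mu(g)=\min_{f\notin Q_g}\gamma(f).$$

No edge is live in a cell of side 1, so the recursion stops. The identities above prove by induction that it is correct.

### 4.4 Running time

Apart from its recursive calls, a call takes $O(|R|+|F|+|S|)$ time. This is immediate for Steps 2 and 3.

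In Step 1, testing one row tells us whether the term of $g$ is $w(g)[f\in Q_g]$ or $w(g)-w(g)[f\in Q_g]$. So we must add one constant to all columns, and a number along each of at most $|F|$ paths. Root $S$. To add $a$ along a path, record $a$ at both endpoints and $-2a$ at their LCA. One pass of subtree sums then performs all the additions.

In Step 4, let $f_0$ be a column minimizing $\gamma$. If $f_0\notin Q_g$, the answer is $\gamma(f_0)$. For the other edges $g$, root the two components of $S-f_0$ at the endpoints of $f_0$. Then $Q_g$ consists of $f_0$ and one path from the root in each component. In a rooted tree, an edge is off the path from the root to $v$ exactly when depth-first search finishes it before reaching $v$ or starts it after reaching $v$. So prefix and suffix minima along the two searches answer each $g$ in constant time.

A call on a cell of side $s$ has $|F|+|S|=O(s)$. This holds for the initial call, where $s=N$. Every other call receives at most $4s$ edges, all live in its parent cell, and a tree compressed to those edges.

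By Lemma 9(b), there are at most $3N/s$ calls on cells of side $s$. Their row sets are disjoint, so together they take $O(n+N)=O(h)$ time. There are $1+\log_2N$ values of $s$. This proves Proposition 8. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* Form $H$ from $G$ by adding an edge $rv$ of weight $-\varepsilon$ for every $v\ne r$. Here $\varepsilon$ is a positive infinitesimal: a number $a+b\varepsilon$ is stored as the pair $(a,b)$, and pairs are compared lexicographically. Proposition 8 applies to such weights, since its algorithm only adds, subtracts and compares them. A nonempty set $X\subseteq V\setminus\{r\}$ has cut weight

$$c(X)-\varepsilon|X|$$

in $H$.

Apply Proposition 8 to each of the $k$ trees. For $g\in E$, let $\mu^*(g)$ be the least of the $k$ answers. Every minimum cut of $G$ 2-respects one of the trees. So if some tight set cuts $g$, then

$$\mu^*(g)=\lambda-\varepsilon\,d(g).$$

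Otherwise the first coordinate of $\mu^*(g)$ exceeds $\lambda$, and $d(g)=0$. We thus obtain $\lambda$, as the least first coordinate, and all the labels in $O(km\log n)$ time. Proposition 4 now builds the cactus. ∎

*Proof of Theorem 1.* Apply Theorem 2 to the trees from the tree packing theorem. The deterministic packing has $k=n^{o(1)}$, for a total time of $m^{1+o(1)}$. The randomized packing has $k=O(\log n)$, for a total time of $O(m\log^2 n)$. The output is correct whenever the trees cover $G$. ∎
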